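# Locally indicable groups, universal localization, and weak Whitehead groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a locally indicable group and let $\mathcal D(G;\mathbb Q)$ be its Linnell skew field. Suppose that $G$ has rational cohomological dimension at most two, or is built from such groups and amenable groups by extensions and directed unions. We prove that $\mathcal D(G;\mathbb Q)$ is a universal localization of $\mathbb ZG$, so that $K_1^w(\mathbb ZG)$ is the abelianization of its group of units. No hierarchy of splittings is assumed, and we exhibit a finitely presented example which has none. For every locally indicable group we prove the universal property for all target rings with a faithful rank function.

## 0. Introduction

The universal $L^2$-torsion of Friedl and Lück [5] lives in a quotient $\operatorname{Wh}^w(G)$ of the weak $K_1$-group $K_1^w(\mathbb ZG)$. The generators of this group are the *weak isomorphisms*, that is, the square matrices over $\mathbb ZG$ which act injectively and with dense image on $L^2(G)^n$. The relations are the usual ones for products and block triangular matrices.

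For a subfield $F\subseteq\mathbb C$, let $\mathcal D(G;F)$ be the division closure of $FG$ in the algebra $\mathcal U(G)$ of affiliated operators. For torsionfree $G$, the Atiyah Conjecture with coefficients in $F$ says that $\mathcal D(G;F)$ is a skew field. Following Linnell and Lück [13], such a group has *property (UL)* with respect to $F$ if this skew field is the universal localization of $FG$ at the matrices which become invertible over it. Informally, (UL) says that every identity between rational expressions in $\mathcal U(G)$ has a finite algebraic proof.

Our main result is

**Theorem 0.1** (Property (UL) and $K_1^w$). *Let $\mathcal Y$ be the smallest class of groups which is closed under extensions and directed unions and contains all amenable groups and all locally indicable groups $Q$ with $\operatorname{cd}_{\mathbb Q}Q\le 2$. Let $G\in\mathcal Y$ be locally indicable or, more generally, torsionfree and satisfying the Atiyah Conjecture with coefficients in $F$.*

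*Then $G$ has property (UL) with respect to $F$, and there are isomorphisms*
$$K_1^w(\mathbb ZG)\xrightarrow{\cong}K_1(\mathcal D(G;\mathbb Q))\xrightarrow{\cong}\mathcal D(G;\mathbb Q)^\times/[\mathcal D(G;\mathbb Q)^\times,\mathcal D(G;\mathbb Q)^\times].$$

For example, this applies to every bi-orderable group and every residually torsionfree nilpotent group with a two-dimensional classifying space, finitely presented or not. Without a restriction on the dimension we obtain

**Theorem 0.2** (Universal property for rings with a rank function). *Let $G$ be any locally indicable group and let $S$ be a ring with a faithful Sylvester matrix rank function. Every homomorphism $\mathbb ZG\to S$ which inverts all weak isomorphisms extends uniquely to $\mathcal D(G;\mathbb Q)$.*

Thus an invariant of $K_1^w(\mathbb ZG)$ defined through a skew field, an artinian ring, or an algebra of affiliated operators always factors through the Dieudonné determinant. Both theorems follow from statements about crossed products which hold in every characteristic, see Theorems 2.2 and 2.4.

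Linnell and Lück proved the conclusion of Theorem 0.1 for torsionfree groups in Linnell's class $\mathcal C$, which is obtained from free groups by directed unions and extensions with elementary amenable quotients. Subject to the Atiyah Conjecture, they also treated the class built from free and amenable groups. Sánchez-Peralta [16] treated virtually locally indicable iterated graphs of groups, and the recent preprint [19] takes the study of graphs of groups further. These arguments proceed along a hierarchy of extensions or splittings. The Atiyah Conjecture itself is known without a hierarchy, for locally indicable groups by Jaikin-Zapirain and López-Álvarez [12] and for torsionfree hyperbolic groups by Bunina, Miasnikov and Muliarchyk [1]. Theorem 0.1 provides a result of this kind for (UL). Section 4 shows that it reaches groups which cannot be built from $\mathcal C$ by graphs of groups.

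We do not prove new cases of the Atiyah Conjecture. We also fall short of (UL) for all locally indicable groups. Theorem 0.2 reduces that problem to the existence of a faithful rank function on the universal localization, and our construction of one uses dimension two.

## 1. Universal localization at a skew field

### 1.1. Review of universal localization

Let $R\to D$ be a ring homomorphism whose image generates $D$ as a skew field. Let $\Sigma$ be the set of square matrices over $R$ which become invertible over $D$, and put $L=R_\Sigma$. We use the following facts.

(L1) The ring $L$ is local with residue skew field $D$, see [2, Section 7.2]. We write $\mathfrak m$ for its maximal ideal.

(L2) For every right $L$-module $V$ we have $V\otimes_RL=V$ and $\operatorname{Tor}_1^R(V,L)=0$, and similarly for left modules, see [17, Theorems 4.7 and 4.8].

(L3) A *semifir* is a ring whose finitely generated one-sided ideals are free of unique rank. Every semifir embeds in a skew field, see [2, Corollary 7.5.11].

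**Lemma 1.1.** *Every element of $L$ is obtained from the image of $R$ by sums, products and inverses of units of $L$.*

*Proof.* The elements obtained in this way form a subring $L'$. Every element of $L'\setminus\mathfrak m$ is a unit of $L'$. Hence $L'$ is local, and its residue skew field is $D$. So the matrices of $\Sigma$ are invertible over $L'$, and $L'=L$. ∎

### 1.2. Localizations of two-dimensional rings

**Lemma 1.2.** *Let $f\colon P\to Q$ be a map of projective $L$-modules which is injective modulo $\mathfrak m$. Then $f$ is injective and its cokernel is flat.*

*Proof.* By Kaplansky's theorem, $P$ and $Q$ are free. Let $P'$ be spanned by a finite part of a basis of $P$. Then $f(P')$ lies in a finitely generated free summand of $Q$. The restriction $f|_{P'}$ has a left inverse modulo $\mathfrak m$, and hence a left inverse over the local ring $L$. So $f$ is injective, and its cokernel is the directed colimit of the projective modules $Q/f(P')$. ∎

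The main result of this section is

**Theorem 1.3** (The localization is a semifir). *Suppose that $R$ has left and right global dimension at most two and that $\operatorname{Tor}_2^R(D,D)=0$.*

*Then $L$ is a semifir, and $\operatorname{Tor}_n^R(L,L)=0$ for all $n\ge1$.*

*Proof.* Choose a projective resolution $0\to P_2\to P_1\to P_0\to D\to0$ of right $R$-modules. The reduction modulo $\mathfrak m$ of
$$P_2\otimes_RL\to P_1\otimes_RL$$
has kernel $\operatorname{Tor}_2^R(D,D)=0$. By Lemma 1.2 the displayed map is injective with flat cokernel. It therefore stays injective after tensoring with any left $L$-module $W$. This shows
$$\operatorname{Tor}_2^R(D,W)=0\qquad\text{for every left $L$-module }W.$$

Now choose a projective resolution $0\to Q_2\to Q_1\to Q_0\to W\to0$ of left $R$-modules. By (L2) the sequence
$$L\otimes_RQ_2\xrightarrow{\ d\ }L\otimes_RQ_1\to L\otimes_RQ_0\to W\to0$$
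is exact. The reduction of $d$ modulo $\mathfrak m$ has kernel $\operatorname{Tor}_2^R(D,W)=0$. By Lemma 1.2 for left modules, $d$ is injective with flat cokernel. Injectivity gives $\operatorname{Tor}_2^R(L,W)=0$, which together with (L2) proves the second assertion. Flatness shows that $W$ has flat dimension at most one over $L$.

Thus $L$ has weak dimension at most one, and all its one-sided ideals are flat. Let $I$ be a finitely generated one. Choose a surjection $L^n\to I$ with $n$ minimal. All coordinates of elements of its kernel $Z$ lie in $\mathfrak m$. Since $I$ is flat, for each $x\in Z$ there is a homomorphism $\theta\colon L^n\to Z$ with $\theta(x)=x$. The matrix of $\theta$ has entries in $\mathfrak m$, so $1-\theta$ is invertible and $x=0$. Hence $I$ is free. Its rank is unique because $L$ maps to $D$. ∎

### 1.3. Rank functions and Laurent series

A *Sylvester matrix rank function* on a ring $S$ assigns a real number $\rho(A)\ge0$ to each matrix $A$ over $S$, such that $\rho(0)=0$, $\rho(1)=1$, and
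$$\rho(AB)\le\min\{\rho(A),\rho(B)\},\qquad \rho\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge\rho(A\oplus B)=\rho(A)+\rho(B).$$
These conditions imply $\rho(A+B)\le\rho(A)+\rho(B)$. We call $\rho$ *faithful* if $\rho(a)>0$ for all $a\ne0$ in $S$.

Let $z$ be a central variable. Over a general ring, a rational function can have zero power series without being zero, see Sheiham [18]. The next lemma excludes this in the presence of a faithful rank function. It is a form of the semicontinuity of rank used by Jaikin-Zapirain [9, 10].

**Lemma 1.4.** *Let $\rho$ be a Sylvester matrix rank function on $S$, and let $B(z)$ be an $(m,m)$-matrix over $S[z,z^{-1}]$. Suppose that $B=XY$ for an $(m,n)$-matrix $X$ and an $(n,m)$-matrix $Y$ over $S((z))$. Then $\rho(B(1))\le n$.*

*Proof.* After multiplying by powers of $z$, we may assume that $X$ and $Y$ are matrices over $S[[z]]$ and that $B=\sum_{i=0}^dB_iz^i$. For an integer $(k,k)$-matrix $Z$ put $B(Z)=\sum_iB_i\otimes Z^i$. Let $Z_0$ and $Z_1$ be the companion matrices of $z^k$ and $(z-1)^k$.

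Since $Z_0$ is nilpotent, $B(Z_0)=X(Z_0)Y(Z_0)$. Hence $\rho(B(Z_0))\le nk$.

The matrix $Z_1-Z_0$ has only one non-zero column. So $Z_1^i-Z_0^i$ is a sum of $i$ products of an integer column with an integer row. It follows that $\rho(B(Z_1)-B(Z_0))\le md^2$.

Finally, $Z_1$ is conjugate over $\mathbb Z$ to a unipotent Jordan block. So $B(Z_1)$ is conjugate to a block triangular matrix with $k$ diagonal blocks $B(1)$. Altogether
$$k\,\rho(B(1))\le\rho(B(Z_1))\le nk+md^2.$$
Divide by $k$ and let $k$ tend to infinity. ∎

## 2. Hughes-free skew fields

Throughout this section, $K$ is a skew field with prime field $k$, the group $G$ is locally indicable, and $R=K*G=\bigoplus_{g\in G}R_g$ is a crossed product. Recall that locally indicable means that every non-trivial finitely generated subgroup maps onto $\mathbb Z$. Let $U$ be the group of non-zero homogeneous elements of $R$.

### 2.1. Review of Hughes-free skew fields

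Let $D\supseteq R$ be a skew field generated by $R$. For $H\le G$, let $D_H$ be the skew subfield generated by $K*H$. Consider a finitely generated subgroup $H$, an epimorphism $\phi\colon H\to\mathbb Z$ with kernel $N$, and an element $t\in U$ whose degree lies in $\phi^{-1}(1)$. One calls $D$ *Hughes-free* [8] if, for all such choices, the powers of $t$ are linearly independent over $D_N$.

We assume from now on that $D$ is Hughes-free, and we use the notation $\Sigma$, $L$ and $\mathfrak m$ of Section 1. For $u\in U$ of degree $h\in H$ we write $\phi(u)=\phi(h)$. The skew field $D_H$ is the Ore localization of $\bigoplus_iD_Nt^i$. Hence $\sum d_it^i\mapsto\sum d_it^iz^i$ extends to a homomorphism of skew fields
$$\theta_\phi\colon D_H\to D((z)),\qquad\theta_\phi(u)=uz^{\phi(u)}\quad\text{for }u\in U\cap K*H.$$

A locally indicable group has a Conradian left order, and the reverse of a Conradian left order is again one. We need the following result of Gräter [6, Theorem 8.1 and Corollary 8.3], which builds on work of Dubrovin.

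**Theorem 2.1** (Gräter's theorem). *Fix a Conradian left order on $G$. Let $V$ be the left $R$-module of formal series $\sum_gv_g$, with $v_g\in R_g$ and with well-ordered support. Then the action of $R$ on $V$ extends to an action of $D$.*

### 2.2. Rank functions vanish on the maximal ideal

**Theorem 2.2** (Maps to rings with a rank function). *Let $S$ be a ring with a faithful Sylvester matrix rank function $\rho$. Then every homomorphism $L\to S$ annihilates $\mathfrak m$.*

The induction below is modelled on the complexity of Hughes [8] and of Dicks, Herbera and Sánchez [3]. Jaikin-Zapirain and López-Álvarez [12] combined that complexity with rank functions. We give a self-contained version using ordinals.

*Proof.* Replace $S$ by the image of $L$. Then $S$ is a local ring containing $R$, with a residue map $\pi\colon S\to D$. We have to show that $\pi$ is injective.

*Terms and complexity.* We define *terms* $f$, their values $|f|\in S$, and ordinals $c(f)$ recursively by the table below. In it, $f$ and $g$ are terms, $u\in U$, the symbol $\#$ is the natural sum of ordinals, and $\varepsilon_\alpha$ is the $\alpha$-th solution of $\omega^\beta=\beta$.

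| term | value | $c$ |
|---|---|---|
| $1$ | $1$ | $1$ |
| $f+gu$ | $\lvert f\rvert+\lvert g\rvert u$ | $c(f)\#c(g)$ |
| $fg$ | $\lvert f\rvert\,\lvert g\rvert$ | $\omega^{c(f)\#c(g)}$ |
| $f^{-1}$, allowed if $\lvert f\rvert$ is a unit | $\lvert f\rvert^{-1}$ | $\varepsilon_{c(f)+1}$ |

The elements $u$ occurring in a term are its *labels*. A proper subterm has strictly smaller $c$.

Conjugating all labels of $f$ by $v\in U$ gives a term with value $v|f|v^{-1}$ and with the same $c$. Hence the elements $|f|u$ are closed under sums, products and inverses of units. By Lemma 1.1 they exhaust $S$. Put $c(0)=0$, and for $a\neq0$ let $c(a)$ be the least $c(f)$ such that $a\in|f|U$. For $u,v\in U$ we obtain
$$c(uav)=c(a),\qquad c(a+b)\le c(a)\#c(b),\qquad c(ab)\le\omega^{c(a)\#c(b)},\qquad c(a^{-1})\le\varepsilon_{c(a)+1},$$
where $a$ is a unit in the last inequality.

Suppose that $\ker\pi\ne0$. Choose a non-zero $a\in\ker\pi$ with $\gamma=c(a)$ minimal. Since $S$ is local,

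$(*)$ every non-zero $b\in S$ with $c(b)<\gamma$ is a unit.

We may assume that $a=|f|$ with $c(f)=\gamma$. Let $H\le G$ be generated by the degrees of the labels of $f$. If $H$ were trivial, then $a$ would lie in $K$, on which $\pi$ is injective. So there is an epimorphism $\phi\colon H\to\mathbb Z$. Call a subterm of $f$ *neutral* if $\phi$ vanishes on all its labels. The term $f$ itself is not neutral.

*Expansion.* We claim the following for every subterm $g$ of $f$. Replacing each label $u$ by $uz^{\phi(u)}$ gives a well-defined element $\hat g\in S((z))$, and $\pi(\hat g)=\theta_\phi(\pi|g|)$. If $g$ is neutral, then $\hat g=|g|$. Otherwise every coefficient $b$ of $\hat g$ satisfies $c(b)<c(g)$.

The neutral case is clear, and the formula for $\pi(\hat g)$ follows recursively once $\hat g$ is defined. Let $g$ be non-neutral, and assume the claim for its proper subterms.

Let $g=g_1+g_2u$. If $g_1$ and $g_2$ are neutral, then $\phi(u)\ne0$, and the only possible non-zero coefficients are $|g_1|$ and $|g_2|u$. Otherwise the claim follows because $\#$ is strictly increasing in each variable.

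Let $g=g_1g_2$. At least one factor is non-neutral. So each coefficient of $\hat g$ is a finite sum of elements of complexity less than $\omega^{c(g_1)\#c(g_2)}$. The ordinals below a power of $\omega$ are closed under $\#$, and the claim follows.

Let $g=h^{-1}$. Since $|h|$ is a unit, $\pi(\hat h)=\theta_\phi(\pi|h|)\ne0$. The lowest non-zero coefficient $b$ of $\hat h$ satisfies $c(b)<c(h)<\gamma$, so it is a unit by $(*)$. Hence $\hat h$ is invertible. Each coefficient of its inverse is a finite sum of products of $\pm b^{-1}$ and coefficients of $\hat h$. All these factors have complexity at most $\varepsilon_{c(h)}<c(g)$. The ordinals below $c(g)=\varepsilon_{c(h)+1}$ are closed under $\#$ and under $\alpha\mapsto\omega^\alpha$. This proves the claim.

In particular, the coefficients of $\hat f$ lie in $\ker\pi$ and have complexity less than $\gamma$. By $(*)$ we get $\hat f=0$.

*Specialization at $z=1$.* For each subterm $g$ there are a square matrix $A$, a row $p$ and a column $q$ over $S[z,z^{-1}]$ such that $A$ is invertible over $S((z))$, the matrix $A(1)$ is invertible over $S$, and
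$$\hat g=pA^{-1}q,\qquad|g|=p(1)A(1)^{-1}q(1).$$
For the term $1$ take $A=p=q=1$. For $g_1+g_2u$ and for $g_1g_2$ take, respectively,
$$\left((p_1\ \ p_2),\ \begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\ \begin{pmatrix}q_1\\q_2uz^{\phi(u)}\end{pmatrix}\right),\qquad\left((p_1\ \ 0),\ \begin{pmatrix}A_1&-q_1p_2\\0&A_2\end{pmatrix},\ \begin{pmatrix}0\\q_2\end{pmatrix}\right).$$
For $g^{-1}$ take the last diagonal entry of the inverse of
$$B=\begin{pmatrix}A&q\\-p&0\end{pmatrix}.$$
This works because the Schur complement of $A$ in $B$ is $\hat g$, and at $z=1$ it is $|g|$.

Now form $B$ for the term $f$, and let $n$ be the size of $A$. Since $\hat f=0$, we have
$$B=\begin{pmatrix}A\\-p\end{pmatrix}\begin{pmatrix}I_n&A^{-1}q\end{pmatrix}\quad\text{over }S((z)).$$
Lemma 1.4 gives $n\ge\rho(B(1))=n+\rho(a)$. As $\rho$ is faithful, $a=0$. This is a contradiction. ∎

### 2.3. Vanishing of the top Tor-group

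Jaikin-Zapirain and Linton [11] used Theorem 2.1 to study the homological properties of $D$. We apply it to an order and its reverse at the same time.

**Lemma 2.3.** *Suppose that $\operatorname{cd}_kG\le2$. Then $R$ has left and right global dimension at most two, and $\operatorname{Tor}_2^R(D,D)=0$.*

*Proof.* Let $C_*$ be a projective resolution of $k$ over $kG$ of length two. For a left $R$-module $Y$, let $r\in R_g$ act on $C_*\otimes_kY$ by $c\otimes y\mapsto gc\otimes ry$. Since $kG\otimes_kY\cong R\otimes_KY$ is free, this is a projective resolution of $Y$. The same argument applies to the opposite ring. This proves the first assertion. It also gives
$$\operatorname{Tor}_2^R(D,D)=H_2(G;M),\qquad M=D\otimes_KD,$$
where $g$ acts on $M$ by $x\otimes y\mapsto xu^{-1}\otimes uy$ for any non-zero $u\in R_g$.

Let $V$ be as in Theorem 2.1. The opposite ring of $R$ is a crossed product whose component of degree $g$ is $R_{g^{-1}}$, and $D^{\mathrm{op}}$ is Hughes-free for it. Apply Theorem 2.1 to this ring and the reversed order. We obtain a right $D$-module $W$, consisting of the series $\sum_gw_g$ with $w_g\in R_{g^{-1}}$ whose support $\{g\mid w_g\ne0\}$ is well-ordered for the reversed order.

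A set which is well-ordered in both directions is finite. So for $w\in W$ and $v\in V$ we can define
$$\langle w,v\rangle=\sum_gg\otimes w_gv_g\in kG\otimes_kK.$$
This pairing is $K$-balanced, and $\langle wu^{-1},uv\rangle=g\langle w,v\rangle$ for non-zero $u\in R_g$. Hence
$$\lambda_{w,v}\colon M\to kG\otimes_kK,\qquad x\otimes y\mapsto\langle wx,yv\rangle,$$
is a $kG$-homomorphism to a free module.

These homomorphisms separate the points of $M$. Indeed, suppose that they all annihilate $\sum_ix_i\otimes y_i$, where the $y_i$ are left linearly independent over $K$. Taking the coefficient at $1\in G$ gives
$$\sum_i(wx_i)_1\,(y_iv)_1=0\qquad\text{for all }w\in W,\ v\in V.$$
Fix $w$ and put $y=\sum_i(wx_i)_1\,y_i$. Then $(yv)_1=0$ for all $v$. A non-zero element of $D$ acts bijectively on $V$, so $y=0$. Hence $(wx_i)_1=0$ for all $i$ and all $w$. The same reasoning for $W$ gives $x_i=0$.

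As $C_2$ is a summand of a free module, the maps $\operatorname{id}\otimes\lambda_{w,v}$ also separate the points of $C_2\otimes_{kG}M$. They send its subspace $H_2(G;M)$ to $H_2(G;kG\otimes_kK)=0$. Therefore $H_2(G;M)=0$. ∎

### 2.4. Hughes-free skew fields in dimension two

**Theorem 2.4** (Hughes-free skew fields are universal localizations). *Let $K$ be a skew field with prime field $k$, and let $G$ be a locally indicable group with $\operatorname{cd}_kG\le2$. Suppose that the crossed product $R=K*G$ has a Hughes-free skew field $D$.*

*Then $R_\Sigma\to D$ is an isomorphism, and $\operatorname{Tor}_n^R(D,D)=0$ for all $n\ge1$.*

*Proof.* By Lemma 2.3 and Theorem 1.3, the ring $L=R_\Sigma$ is a semifir. By (L3) it embeds in a skew field, whose rank function is faithful. This embedding annihilates $\mathfrak m$ by Theorem 2.2. Hence $\mathfrak m=0$ and $L=D$. The assertion about Tor is now part of Theorem 1.3. ∎

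## 3. Proof of the main Theorems 0.1 and 0.2

A locally indicable group satisfies the Atiyah Conjecture with coefficients in $\mathbb C$ by [12, Theorem 1.1]. For torsionfree groups, the conjecture passes to subgroups and to subfields of coefficients, see [13, Theorem 2.3].

Suppose that $\mathcal D(G;F)$ is a skew field and that $N\lhd G$. Then $\mathcal D(N;F)$ and $G$ generate a crossed product $\mathcal D(N;F)*G/N$, see [13, Lemma 2.8]. If $G/N$ is locally indicable, then $\mathcal D(G;F)$ is Hughes-free for this crossed product. The reason is that, for any subgroup $H\le G$, representatives of distinct cosets of $H$ are linearly independent over $\mathcal U(H)$.

We also note that $\mathbb ZG$ and $\mathbb QG$ have the same localization at their weak isomorphisms, because non-zero integers are weak isomorphisms.

*Proof of Theorem 0.2.* The given homomorphism extends to this localization. By Theorem 2.2 for $R=\mathbb QG$, the extension factors through $\mathcal D(G;\mathbb Q)$. It is unique because the localization maps onto $\mathcal D(G;\mathbb Q)$. ∎

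**Lemma 3.1.** *Let $N\lhd G$, and suppose that $\mathcal D(G;F)$ is a skew field and that $N$ has (UL) with respect to $F$. If $Q=G/N$ is locally indicable with $\operatorname{cd}_{\mathbb Q}Q\le2$, then $G$ has (UL) with respect to $F$.*

*Proof.* Put $K=\mathcal D(N;F)$ and $D=\mathcal D(G;F)$. Let $L$ be the localization of $FG$ at the matrices which are invertible over $D$.

By (UL) for $N$, the map $FN\to L$ extends uniquely to $K\to L$. By uniqueness, this extension commutes with conjugation by $G$. So we obtain a homomorphism $K*Q\to L$ whose composite with $L\to D$ is the inclusion.

Since $L$ is local, every matrix over $K*Q$ which is invertible over $D$ becomes invertible over $L$. By Theorem 2.4 the homomorphism therefore extends to $D\to L$. The composite $L\to D\to L$ is the identity on $FG$, and hence is the identity. So the surjection $L\to D$ is injective. ∎

*Proof of Theorem 0.1.* Call a group $Q$ *admissible* if the following holds for every extension $1\to N\to E\to Q\to1$: if $\mathcal D(E;F)$ is a skew field and $N$ has (UL), then $E$ has (UL).

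Amenable groups are admissible by [13, Lemma 2.13]. Locally indicable groups of rational cohomological dimension at most two are admissible by Lemma 3.1. Admissibility passes to extensions, by applying the definition twice. It passes to directed unions because (UL) does, see [13, Lemma 2.6]. Hence every group in $\mathcal Y$ is admissible. Taking $N=1$ shows that $G$ has (UL) with respect to $F$.

The same argument applies with $\mathbb Q$ in place of $F$. By [13, Theorem 3.5], property (UL) and the Atiyah Conjecture together imply that $K_1^w(\mathbb ZG)\to K_1(\mathcal D(G;\mathbb Q))$ is bijective. The second isomorphism is the Dieudonné determinant. ∎

Property (UL) has the following concrete meaning. A single invertibility condition forces an arbitrary representation, in any characteristic, to compute the von Neumann rank of a given matrix exactly.

**Corollary 3.2** (Generic representations). *Let $G$ be as in Theorem 0.1, and let $A$ be a matrix over $\mathbb ZG$ of von Neumann rank $r$. There is a weak isomorphism $B$ over $\mathbb ZG$ with the following property. For every ring homomorphism $\mathbb ZG\to S$ which inverts $B$, there are invertible matrices $X$ and $Y$ over $S$ with $XAY=I_r\oplus0$.*

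*Proof.* Such $X$ and $Y$ exist over the skew field $\mathcal D(G;\mathbb Q)$. By Theorem 0.1, this skew field is the directed colimit of the localizations of $\mathbb ZG$ at finite sets of weak isomorphisms. So $X$, $Y$, their inverses, and the required equations all exist at a finite stage. Let $B$ be the block sum of the matrices inverted at that stage. ∎

**Remark 3.3** (The localization sequence). Let $G$ be locally indicable with $\operatorname{cd}_{\mathbb Q}G\le2$. Theorem 2.4 says that $FG\to\mathcal D(G;F)$ is a stably flat universal localization. So the theorem of Neeman and Ranicki [14] applies and gives a long exact sequence
$$\cdots\to K_n(\mathcal T)\to K_n(FG)\to K_n(\mathcal D(G;F))\to K_{n-1}(\mathcal T)\to\cdots\to K_0(\mathcal D(G;F))\to0.$$
Here $\mathcal T$ is the category of finite projective $FG$-chain complexes which become acyclic over $\mathcal D(G;F)$.

## 4. A group without a hierarchy

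Let $\mathcal H$ be the smallest class which contains $\mathcal C$ and all amenable groups and is closed under directed unions and under fundamental groups of graphs of groups, with arbitrary edge groups. It contains the class treated in [16].

**Theorem 4.1** (Groups beyond the hierarchical classes). *There is a three-generator locally indicable group $G$ with a two-dimensional classifying space which embeds in no group of $\mathcal H$. Moreover, $G$ embeds in a finitely presented locally indicable group in $\mathcal Y$.*

*Proof.* We use a variant of the Higman–Neumann–Neumann embedding. In the free group on $a,b,c$ put
$$y_j=b^{-j}ab^j,\qquad w_j=c^{-j}ac^jy_j^{-1}.$$
For a presented group $P=\langle x_1,\dots,x_9\mid\mathcal R\rangle$ define
$$\Phi(P)=\langle a,b,c\mid\mathcal R(w_1,\dots,w_9)\rangle.$$

Put $x_0=1$. The elements $x_jy_j$ for $0\le j\le9$ freely generate a subgroup of $P*\langle a,b\rangle$, because their images $y_j$ do. Form the HNN extension with relations $c^{-1}x_jy_jc=x_{j+1}y_{j+1}$ for $0\le j\le8$. Eliminating $x_1,\dots,x_9$ in turn gives $x_j=w_j$, and turns its presentation into that of $\Phi(P)$ without changing the homotopy type. So $P$ embeds in $\Phi(P)$, and an aspherical presentation of $P$ gives an aspherical presentation of $\Phi(P)$.

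There is a homomorphism from $\Phi(P)$ to the free group $\langle a,b\rangle$ which kills $P$, fixes $a$ and $b$, and sends $c$ to $b$. It is injective on the edge groups. So its kernel is a free product of a free group and subgroups of conjugates of $P*\langle a,b\rangle$. Hence $\Phi(P)$ is locally indicable if $P$ is.

Let $\psi$ be the endomorphism of the free group which sends $a,b,c$ to $w_1,w_2,w_3$. Let $v_1,\dots,v_6$ be $a,b,c,ab,ac,bc$. For $0\le n\le\infty$ put
$$r_i=w_{i+3}^{-1}\,\psi(v_i)\,w_{i+3}\,\psi(v_i)^{-2},\qquad G_n=\langle a,b,c\mid\psi^m(r_i),\ 1\le i\le6,\ 0\le m<n\rangle.$$
Each $G_n$ has abelianization $\mathbb Z^3$, so the $v_i$ have infinite order. Let $P_n$ be obtained from $G_n$ by adjoining six stable letters, the $i$-th of which conjugates $v_i$ to $v_i^2$. Take $a,b,c$ followed by these letters as $x_1,\dots,x_9$. Then $G_{n+1}=\Phi(P_n)$, where $\infty+1=\infty$.

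By Howie's theorem [7, Theorem 4.2], a one-relator product of locally indicable groups is locally indicable if the relator is cyclically reduced of length at least two and is not a proper power. So $P_n$ is locally indicable if $G_n$ is. By induction, $G_n$ is locally indicable and its presentation is aspherical for all finite $n$.

Put $G=G_\infty$. Its presentation complex is an increasing union of aspherical complexes, hence aspherical. If a finitely generated subgroup of $G$ has finite abelianization, then finitely many relations show this. So the subgroup lifts to a finitely generated subgroup of some $G_n$ with finite abelianization, and is trivial. Thus $G$ is locally indicable.

Since $G=\Phi(P_\infty)$, the map $\psi$ induces an isomorphism from $G$ onto $G'=\langle w_1,w_2,w_3\rangle$. Each $\psi(v_i)$ is conjugate in $G$ to its square. So it is elliptic in every action of $G$ on a tree. By Serre's lemma, $G'$ fixes a vertex in every such action without inversions. It follows that the class of groups containing no copy of $G$ is closed under graphs of groups. It is also closed under directed unions, because $G$ is finitely generated.

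The aspherical presentation of $G$ has three generators and infinitely many relators, so $b_2^{(2)}(G)=\infty$. The second $L^2$-Betti number vanishes for amenable groups [4] and for torsionfree groups in $\mathcal C$ [15]. Amenability and membership in $\mathcal C$ both pass to subgroups. Hence no amenable group and no group in $\mathcal C$ contains $G$, and therefore no group in $\mathcal H$ does.

Finally, consider the ascending HNN extension of $G$ along $\psi$. It has the finite presentation
$$\langle a,b,c,s\mid r_1,\dots,r_6,\ s^{-1}as=w_1,\ s^{-1}bs=w_2,\ s^{-1}cs=w_3\rangle.$$
It maps onto $\mathbb Z$, and the kernel is a directed union of copies of $G$. So it is locally indicable and belongs to $\mathcal Y$. ∎
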